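\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\key}{key}

\title{Decremental SSSP in Weighted Digraphs Against an Adaptive Adversary: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a weighted digraph with $n$ vertices and $m\geq n$ edges which loses edges one at a time. We want to maintain $(1+\epsilon)$-approximate distances from a fixed source. Probst Gutenberg and Wulff-Nilsen (SODA'20) presented the first data structure that beats the $O(mn)$ bound of Even and Shiloach when the deletions may depend on earlier answers. We give a short, self-contained proof of their theorem. Our data structure is Las Vegas, answers queries in constant time, and has total expected update time
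\[
\tilde O\big((\sqrt m\,n^{3/2}/\epsilon+mn^{2/3}/\epsilon^{2/3})\log W\big),
\]
where $W$ is the ratio of the largest edge weight to the smallest. This implies both their unweighted and their weighted bound, for all $m$ and $\epsilon$. The main idea is a small change to the rule of Even and Shiloach: a vertex may keep its label if it has one tight incoming edge or many almost tight ones. Apart from this, we need only breadth-first search, static strongly connected components, and balanced search trees.
\end{abstract}

\section{Introduction}\label{sec:Intro}
The decremental single-source shortest paths (SSSP) problem asks for the distances from a vertex $s$ in a graph whose edges are deleted online. The classical solution is due to Even and Shiloach~\cite{ES81}. It takes $O(mn)$ total time in unweighted graphs and extends to weighted digraphs~\cite{HK95,King99}. Henzinger, Krinninger and Nanongkai~\cite{HKN14,HKN15} broke this bound in digraphs by settling for $(1+\epsilon)$-approximate distances. Their analysis needs an \emph{oblivious} adversary, one that commits to all deletions beforehand.

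Probst Gutenberg and Wulff-Nilsen~\cite{PW20} gave the first improvement against an \emph{adaptive} adversary, which may choose each deletion after seeing the earlier answers. Their construction combines a hierarchy of low-diameter decompositions, the decremental strong connectivity structure of Chechik et al.~\cite{CHILP16}, an explicitly maintained topological order, and a multigraph structure which sorts edges by how far they jump in that order. Weighted graphs are treated separately.

Several later results use more machinery. Bernstein, Probst Gutenberg and Wulff-Nilsen~\cite{BPW20} obtained $\tilde O(\min\{n^2,mn^{2/3}\})$ time against an oblivious adversary, for constant $\epsilon$ and polynomial weights. Bernstein, Probst Gutenberg and Saranurak~\cite{BPS20} obtained a deterministic bound of $n^{2+2/3+o(1)}\epsilon^{-1}\log W$ using directed expanders. Recently, Cui, Li, Miao and Wang~\cite{CLMW26} reached $m^{1+o(1)}\epsilon^{-1}\log W$ deterministically. They use an interior point method on top of the dynamic minimum-ratio cut structure of van den Brand et al.~\cite{BCK24}, which in turn maintains an expander hierarchy. Their bound is much better than ours. Our aim is a proof that can be checked in full from first principles.

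\subsection{Our results}
We use the adversary model of~\cite{PW20}: the adversary sees all answers, but neither the random bits nor the time spent on an update. Throughout, $\tilde O$ hides powers of $\log n$, and $\log W$ stands for $1+\log_2W$.

\begin{theorem}\label{Thm:Main}
Let $G$ be a digraph with positive weights, $n$ vertices and at most $m$ edges, where $m\geq n$. Let $s$ be a vertex and let $0<\epsilon\leq1$. There is a data structure which processes edge deletions by an adaptive adversary in total expected time
\[
\tilde O\big((\sqrt m\,n^{3/2}/\epsilon+mn^{2/3}/\epsilon^{2/3})\log W\big).
\]
Given a vertex $v$, it returns in $O(1)$ time a value that always lies between $\dist_G(s,v)$ and $(1+\epsilon)\dist_G(s,v)$.
\end{theorem}

The main theorem of Probst Gutenberg and Wulff-Nilsen follows at once.

\begin{Cor}[{\cite[Theorem 1]{PW20}}]\label{Cor:PW}
For a digraph with $n$ vertices and $m$ edges, the same guarantees can be achieved in total expected time $\tilde O(m^{2/3}n^{4/3}/\epsilon^{2/3}+n^2/\epsilon^2)$ if it is unweighted, and $\tilde O((m^{3/4}n^{5/4}/\epsilon^{3/4}+n^2/\epsilon^2)\log W)$ if it is weighted.
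\end{Cor}
\begin{proof}
If $m<n$, apply Theorem~\ref{Thm:Main} with $n$ in place of $m$. Both terms are then at most $n^2/\epsilon^2$. Otherwise, put $T=m^{2/3}n^{4/3}/\epsilon^{2/3}$. The first term equals $T^{3/4}(n^2/\epsilon^2)^{1/4}\leq T+n^2/\epsilon^2$. The second is at most $T$ because $m\leq n^2$. Finally, $T\leq m^{3/4}n^{5/4}/\epsilon^{3/4}$ because $m\geq n$.
\end{proof}

In particular, the unweighted bound of~\cite{PW20} holds for weighted graphs too, up to the factor $\log W$. That paper has two further theorems on oblivious adversaries and path reporting, which we do not address.

\section{Overview of Techniques}\label{sec:Overview}
After the usual rounding, edge lengths $\ell$ are positive integers, only distances up to $L=\tilde O(n/\epsilon)$ matter, and we may make an additive error of $\tilde O(n)$. Even and Shiloach keep a label $d(v)$ at each vertex and increment it as long as no incoming edge $(u,v)$ is \emph{tight}, that is, satisfies $d(u)+\ell(u,v)\leq d(v)$. Every increment is announced to all neighbors, which costs $O(mL)$ in total.

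\paragraph{Acyclic graphs:}
Fix a parameter $\omega$, and let a vertex announce its label only when it reaches a multiple of $\omega$. Call an edge \emph{loose} if it looks tight according to the last announcement of its tail. A vertex with fewer than $\omega$ loose incoming edges can afford to check them exactly. A vertex with at least $\omega$ of them simply keeps its label. This costs about $mL/\omega+nL\omega$.

Labels still never exceed distances. To see that they are not much smaller, trace a path back to the source. Use a tight edge if there is one, and otherwise use the loose edge whose tail is earliest in a topological order. A move of the second kind has error less than $\omega$ and passes $\omega$ vertices of the order, so the total error is at most $n$. The algorithm never has to know the order.

Allowing errors at vertices with many relevant neighbors is an idea of Bernstein and Chechik~\cite{BC16} for undirected graphs. The closest rule we know is that of Probst Gutenberg, Vassilevska Williams and Wein~\cite{PVW20} for incremental digraphs, which also counts neighbors by outdated labels. Trading error against the frequency with which an edge is scanned appears in~\cite{Ber17,PW20}.

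\paragraph{Cycles and weights:}
The argument only needs the \emph{loose} edges to be acyclic. A cycle containing an edge of length at least $\omega$ cannot be loose throughout, since announced labels never decrease along a loose edge and strictly increase along this one. So long edges need no attention, whichever way they point, and only strongly connected components (SCCs) of short edges are a problem.

If such an SCC has small diameter, we contract it. Otherwise it has a thin BFS layer, and we lengthen the edges entering that layer. Thin layers are taken from Chechik et al.~\cite{CHILP16}, and contracting components whose diameter is proportional to their size is taken from~\cite{PW20}. Inside small components we use a threshold below $\omega$. Their edges then need more frequent announcements, but there are few such edges.

\paragraph{Hiding the random choices:}
We monitor each contracted component from a random root, as in~\cite{RZ08,CHILP16}. Following~\cite{PW20}, we hide the root by reacting to large distances only once many vertices are far from it. Until then, we only remove the vertices that leave the giant SCC, and this does not depend on the root. The searches from and to the root already identify that SCC, so no separate connectivity structure is needed.

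\medskip
Section~\ref{sec:Prelim} collects standard tools. Section~\ref{sec:Clusters} maintains the contracted components, Section~\ref{sec:Lazy} maintains the labels, and Section~\ref{sec:SSSP} does the rounding.

\section{Preliminaries}\label{sec:Prelim}
Graphs are directed and simple, $\lg$ is the binary logarithm, and $n\geq2$. We write $\lambda=\lceil\lg n\rceil$. The \emph{degree} of a vertex counts incoming and outgoing edges. We write $\dist_\ell$ for distances under edge lengths $\ell$, while \emph{hop distance} counts edges. The SCCs of a static graph can be found in linear time~\cite{Tar72}.

An \emph{ES-structure}~\cite{ES81} with root $r$ and depth $D$ keeps a label at each vertex, initially $0$. As long as some $v\neq r$ has label at most $D$ and no in-neighbor with a smaller label, the label of $v$ is incremented. Labels never rise by more than one along an edge, so they never exceed the hop distances from $r$. When the process stops, each label is the minimum of that distance and $D+1$. Let each vertex count its in-neighbors with smaller labels. Then, if degrees are at most $\Delta$, an increment takes $O(\Delta)$ time and an edge deletion takes $O(1)$ additional time.

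The next lemma is the standard ball-growing argument, as used in~\cite{CHILP16}.

\begin{Lem}\label{Lem:Thin}
Let $B_0,\ldots,B_q$ be disjoint non-empty sets with at most $n$ elements in total, and let $g\geq1$ be an integer. Put $a_i=\sum_{j<i}|B_j|$ and $b_i=\sum_{j>i}|B_j|$. If $q>2g\lambda$, then $g|B_i|\leq\min\{a_i,b_i\}$ for some $0<i<q$.
\end{Lem}
\begin{proof}
Otherwise, each of the at least $2g\lambda$ indices $0<i<q$ satisfies $a_{i+1}>(1+1/g)a_i$ or $b_{i-1}>(1+1/g)b_i$. One of these holds at least $g\lambda$ times. Both sequences are monotone and $a_1,b_{q-1}\geq1$. So one of them exceeds $(1+1/g)^{g\lambda}\geq2^\lambda\geq n$, which is impossible.
\end{proof}

\section{Maintaining Low-Diameter Clusters}\label{sec:Clusters}
In this section and the next, $G=(V,E)$ is a digraph undergoing edge deletions. It has $n$ vertices, degrees at most $\Delta$, and positive integer lengths $\ell_0$.

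We maintain a partition of $V$ into \emph{clusters}, which is only ever refined, and integer lengths $\ell$, which start at $\ell_0$ and only grow. An edge is \emph{external} if its endpoints lie in different clusters. When an edge $e$ becomes external, it is reported together with a \emph{step} $g(e)$. From then on, $\ell(e)$ and $g(e)$ do not change.

\begin{theorem}\label{Thm:Clusters}
Let $\omega$ be a power of two. Clusters, lengths and steps can be maintained so that every step is a power of two of size at most $\omega$, and the following hold after initialization and after each deletion.
\begin{enumerate}
\item[(a)] Every simple path $P$ has $\ell(P)\leq\ell_0(P)+\lambda n$.
\item[(b)] Any two vertices $u,v$ of a cluster $C$ have $\dist_\ell(u,v)\leq18\lambda|C|$.
\item[(c)] If the clusters are contracted, every cycle $Z$ of external edges has $\max_{e\in Z}\ell(e)\geq\max_{e\in Z}g(e)$.
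\item[(d)] The sum of $1/g(e)$ over all edges that ever become external is at most $n\Delta/\omega+4n\omega$.
\end{enumerate}
The total expected time is $\tilde O(n\Delta(\omega^2+n/\omega))$, even if the adversary sees all clusters, lengths and steps.
\end{theorem}

\subsection{The data structure}
For $4^j\leq N<4^{j+1}$, let $\sigma(N)=\min\{\omega,2^j\}$. Each cluster $C$ has a \emph{threshold} $g_C$, a power of two with $\sigma(|C|)\leq g_C\leq\omega$. Its \emph{light graph} $H_C$ has vertex set $C$ and consists of the edges inside $C$ with $\ell(e)<g_C$. Initially $V$ is the only cluster, its threshold is $\omega$, and we call \texttt{Split}$(V)$.

\paragraph{The procedure \texttt{Split}$(C)$:}
Replace $C$ by the SCCs of $H_C$, each of which inherits the threshold $g_C$. Every edge between two of them becomes external with step $g_C$. Then call \texttt{Settle} on each of them.

\paragraph{The procedure \texttt{Settle}$(C)$:}
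Here $H_C$ is strongly connected. If $|C|=1$, do nothing. Otherwise, execute the first case that applies.
\begin{enumerate}
\item If $g_C>\sigma(|C|)$, set $g_C=\sigma(|C|)$ and call \texttt{Split}$(C)$.
\item Let $g=g_C$, and run BFS in $H_C$ from and to the first vertex of $C$. If one of the two searches has depth greater than $2g\lambda$, apply Lemma~\ref{Lem:Thin} to its layers to get a layer $S$. Raise the length of every edge of $H_C$ with head in $S$ to $g$, and call \texttt{Split}$(C)$. We call this a \emph{cut}.
\item Start a \emph{phase} on $C$, as described below.
\end{enumerate}
In cases 2 and 3 we have $g=\sigma(|C|)$, and hence $g^2\leq|C|$. Also $g\geq2$, since $H_C$ has an edge.

After a cut, the vertices of $S$ are singleton clusters. Every other new cluster lies entirely in the layers before $S$ or entirely in the layers after $S$, since in one of the two directions all paths between these sides pass through $S$. Let $Y$ be the smaller side. Then
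\begin{equation}\label{eq:cut}
g\leq g|S|\leq|Y|\leq|C|/2,
\end{equation}
and every new cluster has at most $|C|-|Y|\leq|C|-g$ vertices. In particular, the recursion terminates.

\paragraph{Phases:}
Consider a phase started on a set $X$ with $N$ vertices and threshold $g$. Put
\[
h=4g\lambda,\qquad k=\lfloor N/(2g)\rfloor.
\]
Since $g\geq2$ and $N\geq g^2$, we have $N/(4g)\leq k\leq N/4$. The phase keeps a private copy $H$ of $H_X$ and draws a \emph{root} $r\in X$ uniformly at random. Two vertices of $X$ are \emph{far} from each other if their hop distance in $H$ exceeds $h$ in at least one direction. At the start no two vertices are far, because case 2 did not apply.

The phase has a \emph{current cluster} $C$, which is the SCC of $r$ in $H$ and satisfies $H_C=H[C]$. Initially $C=X$. When the adversary deletes an edge of $H[C]$, we delete it from $H$ and proceed as follows.
\begin{itemize}
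\item If more than $k$ vertices of $X$ are far from $r$, the phase \emph{ends} and we call \texttt{Split}$(C)$.
\item Otherwise, let $C'$ be the new SCC of $r$. If $C'\neq C$, we execute \texttt{Split}$(C)$ but omit the call \texttt{Settle}$(C')$. The phase continues with current cluster $C'$, and we say that the vertices of $C\setminus C'$ \emph{depart}.
\end{itemize}
Deleted edges that are in no light graph need no further action.

Suppose at most $k$ vertices are far from $r$. A shortest path from or to $r$ with $h+j$ edges contains $j$ of them. Moreover, all vertices outside the SCC of $r$ are far from $r$. Hence, as long as the phase lasts,
\begin{equation}\label{eq:phase}
\text{all finite hop distances from and to $r$ are at most $h+k$, and }|C|\geq N-k>N/2.
\end{equation}

\paragraph{Implementing a phase:}
We run ES-structures with root $r$ and depth $h+k$ on $H$ and on its reverse. We abort them as soon as $k+1$ vertices have a label above $h$ in at least one of the two, which happens exactly when the phase must end. They therefore make $O(Nh+k^2)$ increments in total.

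By~\eqref{eq:phase}, a vertex departs exactly when one of its labels reaches $h+k+1$ without the phase ending. To execute the resulting \texttt{Split}, we only need the SCCs of $H[C\setminus C']$ and the edges incident to $C\setminus C'$. Thus the whole phase, including its calls to \texttt{Split} but excluding their calls to \texttt{Settle}, takes time
\begin{equation}\label{eq:phasecost}
\tilde O(\Delta(Nh+k^2))=N\cdot\tilde O(\Delta(g+N/g^2)).
\end{equation}
We sort the departing vertices by name before processing them. The rest of the algorithm then learns nothing from the ES-structures except the sets that depart and the moment at which the phase ends.

\subsection{Correctness}
\paragraph{Property (a):}
A simple path enters each vertex at most once, so a cut adds at most $g|S|\leq|Y|$ to its length. By~\eqref{eq:cut}, the cluster of each vertex of $Y$ shrinks by at least half in that cut. Hence a vertex belongs to $Y$ in at most $\lambda$ cuts, and the total increase is at most $\lambda n$.

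\paragraph{Property (b):}
A cluster $C$ with more than one vertex is the current cluster of a phase. By~\eqref{eq:phase}, any two of its vertices are joined through $r$ by at most $2(h+k)$ edges of $H[C]$, each shorter than $g$. Their total length is at most $8\lambda g^2+N\leq9\lambda N\leq18\lambda|C|$.

\paragraph{Property (c):}
The light graphs of the current clusters are strongly connected. We can thus extend $Z$ to a closed walk $Z'$ in $G$ by adding paths in these light graphs. Consider the call \texttt{Split}$(C)$ that first separated the vertices of $Z'$, and let $g$ be the threshold of $C$ at that time.

Since $Z'$ was not contained in an SCC of $H_C$, one of its edges $e$ had $\ell(e)\geq g$, and this remains true. All later clusters inside $C$ have thresholds at most $g$. So $e$ is not on one of the added paths, which means $e\in Z$. For the same reason, every edge of $Z$ has step at most $g$, having become external in this call or a later one.

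\paragraph{Property (d):}
Fix a vertex $v$ and a power of two $g<\omega$. The first cluster containing $v$ with threshold $g$, if any, received this threshold in case 1 of \texttt{Settle}. It therefore has fewer than $4g^2$ vertices. It also contains the tails of all edges into $v$ that ever get step $g$. Hence the edges into $v$ contribute at most $\Delta/\omega+\sum_{g<\omega}4g\leq\Delta/\omega+4\omega$, where $g$ ranges over powers of two.

\subsection{Running time}
Call a phase started on $X$ \emph{successful} if every phase started later on a subset of $X$ starts with at most $N-k$ vertices. The next lemma is the only probabilistic step. Its proof follows the median argument of~\cite{PW20}.

\begin{Lem}\label{Lem:Success}
Conditioned on everything that happens before its root is drawn, a phase is successful with probability at least $1/2$.
\end{Lem}
\begin{proof}
Fix all random choices other than the root $r$, including those of the adversary. Consider a \emph{rootless run} in which this phase never ends. Instead, after each deletion it keeps as its current cluster the SCC of $H$ with more than $N/2$ vertices and lets the other vertices depart. We stop this run at the first deletion that leaves no such SCC. The rootless run does not depend on $r$.

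For $x\in X$, let $t(x)$ be the first deletion of the rootless run after which more than $k$ vertices are far from $x$, or $\infty$ if there is none. If the run is stopped, then at that moment at least $N/2>k$ vertices are far from every $x$, so no $t(x)$ comes later.

By~\eqref{eq:phase} and induction over the deletions, the real run agrees with the rootless run in all its outputs before deletion $t(r)$. The adversary therefore makes the same deletions up to and including $t(r)$, and the real phase ends exactly then.

Call $x$ \emph{dead} if $t(x)\leq t(r)$. The values $t(x)$ are fixed and $r$ is uniform, so with probability at least $1/2$ at least $N/2$ vertices are dead. We show that the phase is then successful.

At most $k\leq N-k$ vertices depart, so phases on departed vertices are small enough. Any other later phase inside $X$ starts on a set $X'$ after our phase has ended. At that time $H_{X'}$ is a subgraph of the final $H$, and its threshold is at most $g$. Since case 2 of \texttt{Settle} does not apply to $X'$, no two vertices of $X'$ are far from each other in the final $H$. If $X'$ contains a dead vertex, it thus misses the more than $k$ vertices that are far from it. If it does not, then $|X'|\leq N/2\leq N-k$.
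\end{proof}

A call \texttt{Settle}$(C)$ in case 1 or 2 takes $\tilde O(\Delta|C|)$ time, including its call to \texttt{Split} but excluding further calls to \texttt{Settle}. A call in case 3 costs~\eqref{eq:phasecost}. We spread each cost evenly over the vertices of $C$ and bound the charge to a fixed vertex $v$.

Case 1 lowers the threshold, so it charges $v$ at most $\lg\omega$ times. Now consider the calls with $v\in C$ and $4^j\leq|C|<4^{j+1}$, and let $g=\sigma(4^j)$. Each cut shrinks the cluster of $v$ by at least $g$, so there are $O(4^j/g)$ cuts among these calls. After each successful phase, the next phase containing $v$ is smaller by at least $4^j/(4g)$, so there are $O(g)$ successful phases among them. By Lemma~\ref{Lem:Success} and linearity of expectation, the expected number of all phases among them is at most twice this bound.

By~\eqref{eq:phasecost}, the expected charge to $v$ for this $j$ is $\tilde O(\Delta(g^2+4^j/g))$. Here $g\leq\omega$, and $4^j/g$ is either equal to $g$ or at most $n/\omega$. Summing over the $O(\log n)$ values of $j$ and over all $v$ proves Theorem~\ref{Thm:Clusters}.

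\section{A Lazy ES-Structure}\label{sec:Lazy}
We now maintain distances from $s$ up to an additive error.

\begin{theorem}\label{Thm:Additive}
Let $L\geq n$ be a power of two. We can maintain non-decreasing labels $d(v)\in\{0,\ldots,L\}$ such that, after initialization and after each deletion,
\begin{enumerate}
\item[(i)] $d(v)\leq\dist_{\ell_0}(s,v)+\lambda n$ for every $v$, and
\item[(ii)] $\dist_{\ell_0}(s,v)\leq d(v)+19\lambda n$ for every $v$ with $d(v)<L$.
\end{enumerate}
The total expected time is $\tilde O(n\sqrt\Delta\,L+n\Delta L^{2/3})$, even if the adversary sees all labels.
\end{theorem}

\subsection{The data structure}
We run the structure of Theorem~\ref{Thm:Clusters}, with $\omega$ the largest power of two not exceeding $\min\{\sqrt\Delta,L^{1/3}\}$. All labels start at $0$, and the vertices of a cluster always have the same label. For an external edge $e=(u,v)$, let
\[
\key(e)=g(e)\lfloor d(u)/g(e)\rfloor+\ell(e).
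\]
We call $e$ \emph{tight} if $d(u)+\ell(e)\leq d(v)$, and \emph{loose} if $\key(e)\leq d(v)$. Every tight edge is loose. A vertex is \emph{supported} if it has a tight incoming edge or at least $\omega$ loose incoming edges.

At initialization and after each deletion, we first update the clusters and then apply the following rule until it no longer applies.
\begin{quote}
If a cluster does not contain $s$, has label below $L$, and has no supported vertex, then increment the labels of all its vertices.
\end{quote}
This part of the algorithm is deterministic. The labels therefore reveal nothing beyond what the adversary of Theorem~\ref{Thm:Clusters} may see.

\subsection{Correctness}
\paragraph{The upper bound on labels:}
At all times, every edge satisfies
\begin{equation}\label{eq:feasible}
d(v)\leq d(u)+\ell(u,v).
\end{equation}
This is clear inside a cluster, and it is preserved when edges are deleted or lengthened and when clusters split. It is also preserved by the rule, since a cluster is only raised when no tight edge enters it. As $d(s)=0$, we get $d(v)\leq\dist_\ell(s,v)$. Now (i) follows from property (a).

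\paragraph{The lower bound on labels:}
We first check that loose edges cannot support each other around a cycle.

\begin{Lem}\label{Lem:Acyclic}
When the clusters are contracted, the loose edges form an acyclic graph.
\end{Lem}
\begin{proof}
Suppose they form a cycle $Z$, and let $g$ be the largest step on $Z$. All steps on $Z$ divide $g$, so every edge $e=(u,v)$ of $Z$ has
\[
d(v)\geq\key(e)\geq g\lfloor d(u)/g\rfloor+\ell(e).
\]
Hence $\lfloor d(\cdot)/g\rfloor$ never decreases along $Z$. By property (c), some edge of $Z$ has $\ell(e)\geq g$, and along that edge it increases. This is a contradiction.
\end{proof}

For the analysis, fix a topological order of this acyclic graph. Let $d(v)<L$. We walk backwards from the cluster of $v$ until we reach the cluster of $s$. Let $C$ be a cluster on the way with $s\notin C$ and label below $L$. Since the rule does not apply, $C$ has a supported vertex $x$. If $x$ has a tight incoming edge, we follow it. Otherwise we make a \emph{jump}: among the at least $\omega$ loose edges into $x$, we follow one whose tail is in the earliest cluster.

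In both cases we follow a loose edge $e=(u,x)$, so we move to an earlier cluster. Its label is again below $L$. Indeed, $g(e)$ divides $L$, so $d(u)=L$ would give $\key(e)>L>d(x)$. The walk can thus always continue, and it ends at the cluster of $s$ without repeating a cluster.

Consider a jump from $C$ to $C'$. The loose edges into $x$ have at least $\omega$ distinct tails. All of them lie in clusters between $C'$ (inclusive) and $C$ (exclusive) in the order. These ranges are disjoint for different jumps, so there are at most $n/\omega$ jumps.

A tight edge $(u,x)$ has length at most $d(x)-d(u)$, and a loose one has length less than $d(x)-d(u)+\omega$. Labels are constant on clusters, so these differences telescope, and the edges of the walk have total length at most $d(v)+n$. By property (b), connecting them into a path from $s$ to $v$ adds at most $18\lambda n$. Hence $\dist_{\ell_0}(s,v)\leq\dist_\ell(s,v)\leq d(v)+19\lambda n$, which is (ii).

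\subsection{Running time}
\paragraph{Loose edges:}
Each vertex stores its incoming external edges in a balanced search tree ordered by key, with subtree sizes. Its loose edges can then be counted in $O(\log n)$ time, and we recount them whenever its tree or its label changes. Each vertex also groups its outgoing external edges by step. The key of $e$ changes only when the label of its tail reaches a multiple of $g(e)$, which happens at most $L/g(e)$ times. By property (d), all of this takes $\tilde O(n\Delta L/\omega+n\omega L)$ time.

\paragraph{Tight edges:}
Fix a vertex $v$ and a value of $d(v)$. We do nothing until $v$ first has fewer than $\omega$ loose incoming edges, as it is supported until then. At that moment we inspect its loose edges, mark the tight ones, and put each marked edge on a list at its tail.

While $d(v)$ is unchanged, no further edge into $v$ becomes tight. This is because labels only grow, and an edge that has just become external has positive length and equal labels at its ends. A marked edge satisfies~\eqref{eq:feasible} with equality. So it stays tight exactly until it is deleted or its tail is raised, and then we unmark it. In this way we always know whether $v$ is supported, at a cost of $\tilde O(\omega)$ per value of $d(v)$. The total is $\tilde O(n\omega L)$.

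\paragraph{Applying the rule:}
Each cluster counts its supported vertices, and a queue holds the clusters to which the rule applies. The partition changes fewer than $n$ times, and we recompute this information in $O(n)$ time after each change. This takes $O(n^2)=O(nL)$ time, and so do the increments themselves.

Adding the time from Theorem~\ref{Thm:Clusters} and using $n\leq L$, we get
\[
\tilde O(n\omega L+n\Delta L/\omega+n\Delta\omega^2)=\tilde O(n\sqrt\Delta\,L+n\Delta L^{2/3})
\]
by the choice of $\omega$. This proves Theorem~\ref{Thm:Additive}.

\section{Decremental SSSP in Weighted Digraphs}\label{sec:SSSP}
It remains to derive Theorem~\ref{Thm:Main} by two standard reductions. Scale the weights $w$ to lie in $[1,W]$.

\subsection{Bounding the degrees}
Let $\Delta_0=\lceil m/n\rceil$. Replace each vertex $v$ of degree greater than $\Delta_0$ by a directed cycle of $\lceil\deg(v)/\Delta_0\rceil$ copies, whose edges have weight $0$. Distribute the edges of $v$ so that each copy gets at most $\Delta_0$ of them, and identify $v$ with one of its copies. This preserves distances under any sequence of deletions. The new graph is simple, has at most $3n$ vertices, and has degrees at most $\Delta=\Delta_0+2=O(m/n)$. From now on, $G$ and $n$ refer to the new graph.

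\subsection{Rounding the weights}
Let $A=20\lambda n$, and let $L$ be the least power of two with $L\geq5A/\epsilon$. For $i=0,\ldots,\lceil\lg(nW)\rceil$, put $\delta_i=\epsilon2^i/(2A)$. We run an independent instance of Theorem~\ref{Thm:Additive} with lengths $\lfloor w(e)/\delta_i\rfloor+1$, and denote its labels by $d_i$.

A query for $s$ returns $0$. For any other original vertex $v$, we take the least $i$ with $d_i(v)<L$ and return $\delta_i(d_i(v)+A)$. If there is no such $i$, we return $\infty$. Labels only grow, so this $i$ can be kept as a pointer that only moves forward, and a query takes $O(1)$ time.

\subsection{Correctness and running time}
Let $x=\dist_G(s,v)\geq1$. The rounded distance in instance $i$ lies between $x/\delta_i$ and $x/\delta_i+n$. So Theorem~\ref{Thm:Additive} gives $d_i(v)\leq x/\delta_i+A$, and also $x/\delta_i\leq d_i(v)+A$ if $d_i(v)<L$. Therefore
\begin{align*}
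d_i(v)<L&\ \Longrightarrow\ x\leq\delta_i(d_i(v)+A)\leq x+\epsilon2^i,\\
d_i(v)=L&\ \Longrightarrow\ x\geq\delta_i(L-A)\geq2^{i+1}.
\end{align*}
The index $i$ chosen by the query satisfies $2^i\leq x$, either because $i=0$ or by the second line applied to $i-1$. By the first line, the answer lies in $[x,(1+\epsilon)x]$. If no index is chosen, then $x>nW$ by the second line, so $x=\infty$. None of this depends on the random choices.

Each instance may regard the other instances as part of its adversary, since they use independent random bits. There are $O(\log(nW))$ instances, $L=\tilde O(n/\epsilon)$, and $\Delta=O(m/n)$. The total expected time is thus
\[
\tilde O\big((n\sqrt\Delta\,L+n\Delta L^{2/3})\log W\big)=\tilde O\big((\sqrt m\,n^{3/2}/\epsilon+mn^{2/3}/\epsilon^{2/3})\log W\big).
\]
This completes the proof of Theorem~\ref{Thm:Main}.

\section{Concluding Remarks}\label{sec:Concl}
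The only random choices in our data structure are the roots of the phases. Any deterministic proof of Theorem~\ref{Thm:Clusters} would therefore make the whole result deterministic, and it would be interesting to find one that avoids expanders. The term $mn^{2/3}/\epsilon^{2/3}$ comes from restarting the ES-structures in every phase. A version of Theorem~\ref{Thm:Clusters} without the $n\Delta\omega^2$ term would remove it. Finally, like the adaptive structure of~\cite{PW20}, ours reports distances but not paths, since a path through a cluster could expose its root.

\begin{thebibliography}{99}

\bibitem{Ber17}
A.~Bernstein.
\newblock Deterministic partially dynamic single source shortest paths in weighted graphs.
\newblock In {\em ICALP}, 2017. arXiv:1705.10097.

\bibitem{BC16}
A.~Bernstein and S.~Chechik.
\newblock Deterministic decremental single source shortest paths: beyond the $O(mn)$ bound.
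\newblock In {\em STOC}, pages 389--397, 2016.

\bibitem{BPS20}
A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak.
\newblock Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing.
\newblock In {\em FOCS}, 2020. arXiv:2009.02584.

\bibitem{BPW20}
A.~Bernstein, M.~Probst Gutenberg, and C.~Wulff-Nilsen.
\newblock Near-optimal decremental SSSP in dense weighted digraphs.
\newblock In {\em FOCS}, 2020. arXiv:2004.04496.

\bibitem{BCK24}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva.
\newblock Almost-linear time algorithms for decremental graphs: min-cost flow from duality.
\newblock In {\em FOCS}, 2024.

\bibitem{CHILP16}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, J.~\L\k{a}cki, and N.~Parotsidis.
\newblock Decremental single-source reachability and strongly connected components in $\tilde O(m\sqrt n)$ total update time.
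\newblock In {\em FOCS}, pages 315--324, 2016.

\bibitem{CLMW26}
B.~Cui, H.~Li, X.~Miao, and H.~Wang.
\newblock Partially dynamic single-source shortest paths in almost-linear time.
\newblock arXiv:2610.07468, 2026.

\bibitem{ES81}
S.~Even and Y.~Shiloach.
\newblock An on-line edge-deletion problem.
\newblock {\em J. ACM}, 28(1):1--4, 1981.

\bibitem{HK95}
M.~R. Henzinger and V.~King.
\newblock Fully dynamic biconnectivity and transitive closure.
\newblock In {\em FOCS}, pages 664--672, 1995.

\bibitem{HKN14}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai.
\newblock Sublinear-time decremental algorithms for single-source reachability and shortest paths on directed graphs.
\newblock In {\em STOC}, pages 674--683, 2014.

\bibitem{HKN15}
M.~Henzinger, S.~Krinninger, and D.~Nanongkai.
\newblock Improved algorithms for decremental single-source reachability on directed graphs.
\newblock In {\em ICALP}, pages 725--736, 2015.

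\bibitem{King99}
V.~King.
\newblock Fully dynamic algorithms for maintaining all-pairs shortest paths and transitive closure in digraphs.
\newblock In {\em FOCS}, pages 81--91, 1999.

\bibitem{PVW20}
M.~Probst Gutenberg, V.~Vassilevska Williams, and N.~Wein.
\newblock New algorithms and hardness for incremental single-source shortest paths in directed graphs.
\newblock In {\em STOC}, 2020. arXiv:2001.10751.

\bibitem{PW20}
M.~Probst Gutenberg and C.~Wulff-Nilsen.
\newblock Decremental SSSP in weighted digraphs: faster and against an adaptive adversary.
\newblock In {\em SODA}, 2020. arXiv:2001.10821.

\bibitem{RZ08}
L.~Roditty and U.~Zwick.
\newblock Improved dynamic reachability algorithms for directed graphs.
\newblock {\em SIAM J. Comput.}, 37(5):1455--1471, 2008.

\bibitem{Tar72}
R.~E. Tarjan.
\newblock Depth-first search and linear graph algorithms.
\newblock {\em SIAM J. Comput.}, 1(2):146--160, 1972.

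\end{thebibliography}
\end{document}
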